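\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\K{\mathbb{K}}
\def\cS{\mathcal{S}}\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}\def\cF{\mathcal{F}}
\def\cU{\mathcal{U}}\def\cV{\mathcal{V}}\def\cR{\mathcal{R}}\def\cC{\mathcal{C}}
\def\Kt{\widetilde{K}}
\def\pN{\mathsf{N}}\def\pE{\mathsf{E}}\def\pS{\mathsf{S}}\def\pW{\mathsf{W}}
\def\NE{\mathsf{NE}}\def\NW{\mathsf{NW}}\def\SE{\mathsf{SE}}\def\SW{\mathsf{SW}}

\title{Algebraic large steps walks in the quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnet and Hardouin obtained the first algebraic weighted models of quadrant
walks with large steps, and conjectured infinitely many more. We determine all
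algebraic cases among the non-singular large steps models whose backward steps,
or whose forward steps, are small. The positive weights and the starting point
are arbitrary. Exactly three families occur: their model, now started anywhere
on the diagonal, their conjectured family, and a new one. None has small
forward steps. We also prove transcendence for wide classes of models with
large steps in all directions.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{model} is a finite set $\cS\subset\Z^2\setminus\{(0,0)\}$ of steps with
positive weights $w_{i,j}$. Its step polynomial is
$S(X,Y)=\sum w_{i,j}X^iY^j$. Given integers $a,b\ge1$, let $Q(X,Y,t)$ count the
weighted walks confined to $\N^2$ that start at $(a-1,b-1)$, where $X,Y$ mark
the endpoint and $t$ the length. We ask when $Q$ is algebraic over $\C(X,Y,t)$.

Let $-m_x,M_x$ and $-m_y,M_y$ be the extreme abscissas and ordinates of the
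steps. The model has \emph{small backward steps} if $m_x=m_y=1$, \emph{small
forward steps} if $M_x=M_y=1$, and \emph{small steps} if both hold. Throughout,
we make two non-degeneracy assumptions.
\begin{itemize}
\item[(H1)] The model is non-singular: $\cS$ lies in no closed half-plane
bounded by a line through the origin.
\item[(H2)] The walks counted by $Q$ reach points arbitrarily far from both
axes.\footnote{By (H1), some step has $i+j>0$. If it lies in $\N^2$, which is
automatic for small forward steps, then (H2) holds. For small backward steps,
the other possibility is, up to symmetry, a step $(i,-1)$ with $i\ge2$. From
any point but the origin, it can be combined with an upward step so as to move
right without going down. So in these two classes (H2) only excludes walks that
cannot leave the origin.}
\end{itemize}
Two problems are \emph{equivalent} if they differ by the exchange of the
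coordinates and by a rescaling $S\mapsto c_0S(c_1X,c_2Y)$ with $c_i>0$. This
does not affect the nature of $Q$.

\medskip
\noindent\textbf{Walks with small steps.}
Here the nature of $Q$ is governed by the group of the walk \cite{BMM}.
Bernardi, Bousquet-M\'elou and Raschel \cite{BBMR} traced algebraicity back to
two structures, rational invariants and the decoupling of $X^aY^b$. Dreyfus,
Elvey Price and Raschel \cite{DER} proved that a weighted model is algebraic
exactly when its group is finite and its orbit sum vanishes.

\medskip
\noindent\textbf{Walks with large steps.}
Bostan, Bousquet-M\'elou and Melczer \cite{BBMM} replaced the group by an
\emph{orbit}. Among the large steps models in $\{-2,-1,0,1\}^2$, they singled
out two as likely to be algebraic. Bonnet and Hardouin \cite{BH} built a Galois
theory of the orbit, of invariants and of decoupling. They proved that the model
$\cG_\lambda$ below is algebraic when started at the origin. This settles the
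excursion series of the two candidates, which are the reverses of $\cG_0$ and
$\cG_1$. They also conjectured that a finite orbit together with a decoupling
characterizes algebraicity \cite[Section~2.2]{BH}. For the models $\cH_n$ below,
suggested by Bousquet-M\'elou, they conjectured a list of algebraic starting
points \cite[Conjecture~E.1]{BH}, and proved algebraicity for two of these
points when $n\le3$.

\medskip
\noindent\textbf{Content of the paper.}
Our main result is a classification.

\begin{thm}\label{thm:main}
Consider a model with at least one large step, having either small backward
steps or small forward steps. Then $Q$ is algebraic if and only if, up to
equivalence, the model and $(a,b)$ appear in the following table, where $r\ge1$
is an integer.
\[
\begin{array}{l|l|l}
\text{model}&S(X,Y)&(a,b)\\ \hline
\cG_\lambda,\ \lambda\ge0&(1+X^2)(X^{-1}Y^{-1}+Y)+\lambda X&(r,r)\\
\cH_n,\ n\ge2&(1+Y)(X^{-1}Y^{-1}+X^n)&(n,1)\text{ or }((n+1)r,r)\\
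\cF&X^{-1}+Y^{-1}+X+X^2Y&(2r,r)
\end{array}
\]
\end{thm}

The proof goes through two further results.

\begin{thm}\label{thm:crit}
For a model with small backward steps, $Q$ is algebraic if and only if the orbit
is finite and $X^aY^b$ admits a Galois decoupling.
\end{thm}

\begin{thm}\label{thm:back}
Consider a model with steps of any size and $m_y\ge2$. Then $Q$ is
transcendental in each of the following cases.
\begin{itemize}
\item[(i)] The forward steps are small.
\item[(ii)] Some step $(i,M_y)$ has $i>0$, and $m_y$ does not divide $M_y$.
\item[(iii)] The pair $(M_x,M_y)$ is a step and, for at least one $c>0$, the
Laurent polynomial $S(c,Y)-\min_{y>0}S(c,y)$ has only one multiple root in
$\C^*$.
\end{itemize}
\end{thm}

Here are some consequences.
\begin{itemize}
\item Conjecture~E.1 of \cite{BH} holds (see Proposition~\ref{prop:ex} and
Theorem~\ref{thm:dec}), and $\cH_n$ has no other algebraic starting point.
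\item In both classes of Theorem~\ref{thm:main}, the $\cG_\lambda$ are the only
large steps models that are algebraic from the origin. To our knowledge, the
algebraicity of $\cF$ had not been observed.
\item The reverse of $\cG_\lambda$ has a transcendental series $Q(X,Y,t)$,
although its excursion series is algebraic. This applies to the two candidates
of \cite{BBMM}.
\end{itemize}
We expect the table to be complete for arbitrary steps, once the abscissas and
the ordinates have been divided by their respective greatest common divisors.
We do not prove this for the models with a large backward step that escape
Theorem~\ref{thm:back} and its mirror image. Unlike \cite{BH}, we need the
weights to be positive.

Section~\ref{sec:eq} recalls the functional equation. Section~\ref{sec:inv}
proves Theorem~\ref{thm:crit} and applies it to the table.
Section~\ref{sec:dec} shows that no other large steps model satisfies this
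criterion. Section~\ref{sec:back}, which relies only on Section~\ref{sec:eq},
proves Theorem~\ref{thm:back}.

\section{Walks and functional equation}\label{sec:eq}

We write $p=M_x$, $q=M_y$, $H=X^aY^b$, $H_0=X^{a-1}Y^{b-1}$ and
\[S=\sum_jA_j(X)Y^j=\sum_iB_i(Y)X^i.\]
Let $\cU$ be the part of $tSQ$ with a negative exponent of $Y$, and $\cV$ the
part of what remains with a negative exponent of $X$. Then
\begin{equation}\label{eq:fe}
(1-tS)Q=H_0-\cU-\cV,\qquad \cU=\sum_{j=1}^{m_y}U_j(X,t)Y^{-j},\qquad
\cV=\sum_{i=1}^{m_x}V_i(Y,t)X^{-i}.
\end{equation}
The $U_j$ and $V_i$ come from finitely many coefficients of $Q$ in $Y$ or in
$X$. They are therefore algebraic if $Q$ is.

By (H1), the function $S$ on $\R_{>0}^2$ is proper and strictly convex in
logarithmic coordinates. Let $s_0$ be its minimum. For $s>s_0$, the level set
$S=s$ is an \emph{oval}, whose projections we denote by $[x_-,x_+]$ and
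$[y_-,y_+]$. Its \emph{north-east arc} is the open arc where $\partial_XS>0$
and $\partial_YS>0$.

\begin{lem}\label{lem:h}
For $|t|=1/s$, the $U_j$ converge when $0<|X|<x_+$, and the $V_i$ when
$|Y|<y_+$. Let $h$ be the value of $H_0-\cU-\cV$ at $t=1/s$.
\begin{itemize}
\item[(a)] If $S(x,y)=s$, and $|x|\le\xi$, $|y|\le\eta$ for some $(\xi,\eta)$
strictly inside the oval, then $h(x,y)=0$.
\item[(b)] The function $h$ is positive on the north-east arc.
\end{itemize}
\end{lem}
\begin{proof}
For $\xi,\eta>0$, consider the random walk with step probabilities proportional
to $w_{i,j}\xi^i\eta^j$. Let $\pi_n$ be the probability that it stays in $\N^2$
for $n$ steps. Then $[t^n]Q(\xi,\eta,t)=H_0(\xi,\eta)S(\xi,\eta)^n\pi_n$. Hence
$Q$ converges absolutely for $|X|\le\xi$, $|Y|\le\eta$ and $|t|S(\xi,\eta)<1$.
This gives the convergence statements and (a).

On the north-east arc, both coordinates of the drift are positive. By (H2) and
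the law of large numbers, $\pi_n$ decreases to a limit $\pi_\infty>0$. Letting
$t$ increase to $1/s$ in \eqref{eq:fe} gives $h=H_0\pi_\infty$.
\end{proof}

\section{Galois invariants and algebraicity}\label{sec:inv}

In this section and the next, the backward steps are small. With
$\Kt=XY(1-tS)$, equation \eqref{eq:fe} becomes
\begin{equation}\label{eq:fe2}
\Kt Q=H-U-V,\qquad U\in\C[X][[t]],\quad V\in\C[Y][[t]].
\end{equation}
Let $x,y$ be indeterminates, $s=S(x,y)$ and $k=\C(s)$, and identify $t$ with
$1/s$. Then $\C(x,y)$ is the function field of the \emph{kernel curve} $\Kt=0$,
which is irreducible over $k$. A \emph{Galois invariant} is an element of
$k(x)\cap k(y)$. A \emph{Galois decoupling} of $H$ is an identity
$x^ay^b=f(x)+g(y)$ with $f\in k(X)$ and $g\in k(Y)$. All we need about the orbit
is that it is finite if and only if $k(x)\cap k(y)\ne k$; see
\cite[Theorem~4.3]{BH}, which goes back to Fried \cite{Fr}.

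\subsection{Invariants with constant poles}

\begin{prop}\label{prop:IJ}
If the orbit is finite, there are $I\in\C(X)[s]$ and $J\in\C(Y)[s]$, not in $k$,
such that $I(x)=J(y)$.
\end{prop}
\begin{proof}
Write an invariant $z\notin k$ as $F_1(x,s)/F_2(x,s)=G_1(y,s)/G_2(y,s)$, with
two pairs of coprime complex polynomials. Let $C\subset(\C^*)^2$ be an
irreducible curve on which neither $x$ nor $y$ is constant. Since $F_1,F_2$ have
finitely many common zeros, $F_1(x,S)$ and $F_2(x,S)$ do not both vanish on $C$.
So the order of $F_2(x,S)$ along $C$ is $\max(0,-\operatorname{ord}_Cz)$, and
the same holds for $G_2(y,S)$.

It follows that $F_2(x,S)/G_2(y,S)=R_1(x)/R_2(y)$ for some $R_1\in\C(X)$ and
$R_2\in\C(Y)$. The two pairs $(F_i/R_1,G_i/R_2)$ define invariants whose
quotient is $z$. One of them is not in $k$.
\end{proof}

\subsection{Necessity of the criterion}

Assume that $Q$ is algebraic. Let $Y_0\in t\,\C[X^{\pm1}][[t]]$ be the power
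series root of $\Kt$. We embed $\C(x,y)$ in $\C(X)((t))$ by $x\mapsto X$,
$y\mapsto Y_0$.

We claim that $\Kt$ remains irreducible in $Y$ over $\C(X,t,U)$. Its $q$ other
roots have valuation $-1/q$ in $t$, so they are conjugate over $\C(X)((t))$. If
the claim failed, $Y_0$ would therefore lie in $\C(X,t,U)$. Take a generic
$\xi>0$ smaller than the abscissa of the point where $S=s_0$. By
Lemma~\ref{lem:h}, $Y_0(\xi,t)$ would be meromorphic for $|t|<1/s_0$. But it is
the inverse function of $1/S(\xi,\cdot)$. As $t$ increases to
$1/\min_{y>0}S(\xi,y)<1/s_0$, it has a finite limit and an unbounded derivative.
This proves the claim. Symmetrically, $\Kt$ is irreducible in $X$ over
$\C(Y,t,V)$.

The substitution $Y\mapsto Y_0$ is injective on $\C[Y,t]$, hence on its
algebraic extension $\C[Y,t,V]$. By the claim and the multiplicativity of
degrees, the minimal polynomials of $U$ and $V(Y_0)$ over $\C(x,y)$ have their
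coefficients in $k(x)$ and $k(y)$ respectively. Let $f$ and $g$ be the means of
their roots. From $U+V(Y_0)=x^ay^b$ we get the decoupling $f+g=x^ay^b$.

Moreover, the minimal polynomial of $U-f=g-V(Y_0)$ over $\C(x,y)$ has its
coefficients in $k(x)\cap k(y)$. Suppose that this field is $k$. Then $U-f$ and
$V-g$ are algebraic over $\C(t)$, so they depend on $t$ only, and their sum is
zero. Thus $H-U-V=H-f-g$ vanishes on the kernel curve, against
Lemma~\ref{lem:h}(b). Hence the orbit is finite.

\subsection{Sufficiency of the criterion}

We follow the invariant method of \cite{BBMR,BM,BH}, with a dimension count in
place of the explicit elimination of poles. We then apply nested Artin
approximation, whose relevance to catalytic equations is well known \cite{NY}.

\begin{thm}[{\cite{Po}, see also \cite[Theorem~5.8]{Ro}}]\label{thm:Po}
Suppose that a polynomial system over $\C[t,X,Y]$ has a solution in
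$\C[[t,X,Y]]$ in which certain unknowns depend on $t$ only. Then it has a
solution in algebraic power series with the same property, agreeing with the
given one to any prescribed order.
\end{thm}

Looking at the lowest power of $t$ shows that, for $R\in\C[[X,Y,t]]$,
\begin{equation}\label{eq:uniq}
\Kt R\in\C[[X,t]]+\C[[Y,t]]\quad\Longrightarrow\quad R=0.
\end{equation}
The ring $\cR=\C[[X,Y,t]][1/(XYt)]$ contains $\C(X)$, $\C(Y)$ and $\C((t))$.
Call $(F,G)\in\cR^2$ a \emph{formal invariant} if $F$ is free of $Y$, $G$ is
free of $X$, and $F-G\in\Kt\cR$. These pairs form a $\C((t))$-algebra. If $F$
and $G$ contain no negative power of $X$ or $Y$, then $F=G\in\C((t))$. This
follows from \eqref{eq:uniq}, since none of the primes $X,Y,t$ divides $\Kt$.

Assume that the orbit is finite and that $x^ay^b=f+g$. The pair $(I,J)$ of
Proposition~\ref{prop:IJ} is a formal invariant. A pole of $f$ or $g$ in
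$\overline k\setminus\C$ is not a pole of $I$ or $J$. So there is a nonzero
$\Phi\in k[Z]$ such that $\Phi(I)f$ and $\Phi(J)g$ have all their poles in
$\C\cup\{\infty\}$. By \eqref{eq:fe2},
\[(I_1,J_1)=\bigl(\Phi(I)(U-f),\ \Phi(J)(g-V)\bigr)\]
is then a second formal invariant.

The products $I^iI_1^j$ with $i+j\le n$ have poles of order $O(n)$ at $X=0$, and
likewise the $J^iJ_1^j$ at $Y=0$. Their number is quadratic in $n$. For large
$n$, a nontrivial $\C((t))$-linear combination of these pairs has no pole, and
so lies in $\C((t))$. We obtain a nonzero $\Psi\in\C[[t]][Z_0,Z_1]$ with
\begin{equation}\label{eq:Psi}
\Psi(I,I_1)=\Psi(J,J_1)=0.
\end{equation}

Clear denominators in \eqref{eq:fe2} and \eqref{eq:Psi}, and apply
Theorem~\ref{thm:Po}. The unknowns are $Q,U,V$ and the coefficients of $\Psi$,
the latter depending on $t$ only. We get an algebraic solution
$Q^*,U^*,V^*,\Psi^*$ with $\Psi^*\neq0$. As $I$ is transcendental over
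$\C((t))$, equation \eqref{eq:Psi} makes $U^*$ algebraic over $\C((t))(X)$, so
that $\partial_YU^*=0$. Similarly $\partial_XV^*=0$. Now \eqref{eq:uniq} gives
$Q^*=Q$. This completes the proof of Theorem~\ref{thm:crit}.

\subsection{The three families}

\begin{prop}\label{prop:ex}
For each entry of the table, the orbit is finite and $H$ admits a Galois
decoupling. Hence $Q$ is algebraic.
\end{prop}
\begin{proof}
In each case $y$ is quadratic over $k(x)$. Its conjugate is $y'=1/(x^ey)$, with
$e=1$, $n+1$, $2$ for $\cG_\lambda$, $\cH_n$, $\cF$ respectively. So
\[(x^ey)^r=(y^{-r}+y'^{-r})-y^{-r}\]
is a decoupling. For $\cH_n$ we also have $x^ny=sy/(1+y)-1/x$, as noted in
\cite{BH}.

It remains to find $J\in k(Y)\setminus k$ with $J(y)=J(y')$.
\begin{itemize}
\item For $\cG_\lambda$ we have $s=(1+x^2)(y+y')+\lambda x$. The invariant
$J=-Y^2+sY+\lambda/Y+1/Y^2$ of \cite{BH} works.
\item For $\cH_n$ we have $s=x^n(1+y)(1+y')$. With $\Lambda=(1+Y)^{n+1}/Y^n$,
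this gives $\Lambda(y)\Lambda(y')=s^{n+1}$. Take $J=\Lambda+s^{n+1}/\Lambda$.
\item For $\cF$, write $y=\alpha^{-2}$, $y'=\beta^{-2}$ and $x=\alpha\beta$.
Then $s=\alpha^2+\alpha\beta+\beta^2+1/(\alpha\beta)$, so $Z^3-sZ-1/Z$ takes the
same value at $\alpha$ and $\beta$. Its square gives $J=(Y^2+sY-1)^2/Y^3$.
\qedhere
\end{itemize}
\end{proof}

The denominators of these decouplings are products of univariate polynomials.
They are thus $t$-decouplings in the sense of \cite{BH}, as Conjecture~E.1
requires.

\section{Decoupling of monomials}\label{sec:dec}

\begin{thm}\label{thm:dec}
Consider a model with small backward steps, at least one large step and a finite
orbit. If $H$ admits a Galois decoupling, then, up to equivalence, the model and
$(a,b)$ appear in the table.
\end{thm}

We work under these hypotheses, and fix $I,J$ as in Proposition~\ref{prop:IJ}.
The alternating sum of a decoupled fraction along a bicolored loop vanishes
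\cite[Examples~5.4 and~5.6]{BH}. We locate such loops by letting $s$ tend to
infinity. Valuations were used to study the group in \cite{BMM}, and Newton
polygons to study the separation of variables in \cite{BKP}. Every statement
below has a mirror image under the exchange of the coordinates, which we use
freely.

\subsection{The peaks of a model}

\begin{lem}\label{lem:poles}
If $c\in\C^*$ is a pole of $I$, then $S(c,Y)$ is constant. If $0$
(resp.\ $\infty$) is a pole of $I$, then $S(X,c)$ is constant for every nonzero
root $c$ of $B_{-1}$ (resp.\ $B_p$).
\end{lem}
\begin{proof}
At a point of the closure of the kernel curve in
$\mathbb P^1\times\mathbb P^1$, the abscissa is a pole of $I$ if and only if the
ordinate is a pole of $J$. If $S(c,Y)$ is not constant, then $S(c,Y)=s$ has a
root outside $\C$, and this is not a pole of $J$. This proves the first claim.
For the second, the point $(0,c)$ (resp.\ $(\infty,c)$) lies on the closure. So
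$c$ is a pole of $J$, and the mirror image of the first claim applies.
\end{proof}

Consider the compact convex polygon
\[\Pi=\{(u,v)\in\R^2: iu+jv\le1\text{ for all }(i,j)\in\cS\},\]
with projections $[u_-,u_+]$ and $[v_-,v_+]$. Each side lies on a line
$iu+jv=1$ for a step $(i,j)$, called its \emph{label}. For
$P=(u,v)\in\partial\Pi$, let $S_P$ be the sum of the terms of $S$ with
$iu+jv=1$. Then $P$ is a vertex exactly when $S_P$ is not a monomial. The
boundary meets the axes at
\[\pW=(-1,0),\qquad \pE=(1/p,0),\qquad \pS=(0,-1),\qquad \pN=(0,1/q),\]
where $S_P$ equals $B_{-1}/X$, $B_pX^p$, $A_{-1}/Y$ and $A_qY^q$ respectively.

Let $\rho_1(u)$ be the weighted degree of $X\partial_XI$ when $X$ has weight $u$
and $s$ has weight $1$. Define $\rho_2(v)$ from $Y\partial_YJ$ in the same way.
The expansions of $X\partial_XI$ at $0$ and $\infty$ have no constant term. So,
on each of the half-lines $u\le0$ and $u\ge0$, the function $\rho_1$ is convex
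and piecewise linear with nonzero slopes. It is convex on $\R$ if $I$ has no
pole in $\C^*$.

\begin{lem}\label{lem:peaks}
There is a nonempty set of vertices of $\Pi$, called \emph{peaks}, with the
following properties and their mirror images.
\begin{itemize}
\item[(a)] The abscissa of a peak is $u_-$, $0$ or $u_+$. The vertical line
through a peak meets $\Pi$ in a single point or in a segment joining two peaks.
\item[(b)] If a peak has abscissa $u_-$ (resp.\ $u_+$), then $0$
(resp.\ $\infty$) is a pole of $I$.
\item[(c)] A peak off the axes is the only vertex in its open quadrant.
\item[(d)] Every peak shares a coordinate with another peak.
\end{itemize}
\end{lem}
\begin{proof}
Differentiating $I(x)=J(y)$ at constant $s$ gives
$\partial_XI\,\partial_YS=-\partial_YJ\,\partial_XS$. Let $P=(u,v)$ be a vertex,
or a point of a side that is neither horizontal nor vertical. Give $x,y$ the
weights $u,v$. The leading form $S_P$ of $S$ involves both variables, so it is
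algebraically independent of each of them. Moreover, $x\partial_XS$ and
$y\partial_YS$ have degree $1$. Taking degrees in the identity yields
\begin{equation}\label{eq:rho}
\rho_1(u)=\rho_2(v).
\end{equation}

The maximum of $\rho_1$ on $[u_-,u_+]$ can only be reached at $u_-$, $0$ or
$u_+$. If it is reached at $0$, then $\rho_1$ is not convex, so $I$ has a pole
$c\in\C^*$. Then $A_{-1}(c)=A_q(c)=0$ by Lemma~\ref{lem:poles}, so that $\pS$
and $\pN$ are vertices. In all cases, the highest and lowest points of $\Pi$
over a maximizer are vertices. By \eqref{eq:rho} and symmetry, $\rho_1$ and
$\rho_2$ have the same maximum. Define the peaks as the vertices where it is
reached. This gives (a), and (b) follows from the sign of the slope of $\rho_1$
near $u_\pm$.

For (c), each vertex $(u,v)$ of the quadrant gives, by the Newton polygon, a
branch of the kernel curve with $x\asymp\tau^u$ and $y\asymp\tau^v$ as
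$\tau\to\infty$. By (b), $I$ and $J$ have poles at the limits of $x$ and $y$.
Their orders determine the ratio $u/v$.

Finally, if (d) failed for a peak, its two sides would leave it into the same
open quadrant. Close to this peak, \eqref{eq:rho} would give
$\rho_2(v)=\rho_2(v')$ with $v\ne v'$, whereas $\rho_2$ is strictly monotone
there.
\end{proof}

Thus the peaks are among $\pN,\pE,\pS,\pW$ and the corners $\NE,\NW,\SE,\SW$ of
the rectangle $[u_-,u_+]\times[v_-,v_+]$. Join two peaks when they share a
coordinate. Each connected component of this graph is a path or a cycle, and its
edges are alternately horizontal and vertical. Note that $\pW$ is a peak if and
only if $\pE$ is, and likewise for $\pS$ and $\pN$.

\subsection{Two obstructions to decoupling}

Let $\K$ be the field of Puiseux series in $1/s$, with $\deg s=1$. The first
obstruction comes from loops of length four.

\begin{lem}\label{lem:square}
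Let $(u,v)$ and $(u,v')$ be interior points of non-vertical sides of $\Pi$.
Assume that $v\ne v'$, or that $v=v'$ and the ordinate of the label is at least
$2$. Among the steps with nonzero abscissa, suppose that the scalar products
with $(u,v)$ and with $(u,v')$ are each maximized by a single step, with
abscissas $i$ and $i'$. Then $\gcd(i,i')=1$.

In particular, no label has both coordinates at least $2$.
\end{lem}
\begin{proof}
After a small move, $u$ is rational, nonzero, and not a break point of $\rho_1$.
Let $x=\xi s^u$ with $\xi\in\C^*$. Choose distinct roots $y,y'\in\K$ of
$S(x,Y)=s$, of degrees $v$ and $v'$. Suppose that $\zeta^i=\zeta^{i'}=1$ with
$\zeta\ne1$.

The leading form of $S(xZ,y)-S(x,y)$ is proportional to $Z^i-1$. Hence there is
$x_1\sim\zeta x$ with $S(x_1,y)=s$. Likewise there is $x_2\sim\zeta x$ with
$S(x_2,y')=s$. We have $I(x_1)=I(x)=I(x_2)$. If $x_1\ne x_2$, then
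$\deg(x_1^n-x_2^n)=nu+\deg(x_1/x_2-1)$ for every $n\ne0$. As a single
nonconstant term dominates the Laurent expansion of $I$ at weight $u$, this
would force $I(x_1)\neq I(x_2)$. So $x_1=x_2$.

The four points of $\{x,x_1\}\times\{y,y'\}$ thus lie on the kernel curve. For
all but finitely many $\xi$, the decoupling gives $(x^a-x_1^a)(y^b-y'^b)=0$. So
$(x,y)$ is a zero of $S(\zeta X,Y)-S(X,Y)$, or of $S(X,\zeta'Y)-S(X,Y)$ for a
$b$-th root of unity $\zeta'\ne1$. These Laurent polynomials are free of $s$,
and nonzero because $m_x=m_y=1$. They have finitely many zeros on the kernel
curve, a contradiction.
\end{proof}

The second obstruction comes from loops through the peaks. Put
$\ell(u,v)=au+bv$. A \emph{limit point} at a peak $P=(u,v)$ is a pair
$(\xi s^u,\eta s^v)$ with $\xi,\eta\in\C^*$ and $S_P(\xi,\eta)=1$. A
\emph{chain} is a sequence of limit points in which consecutive terms share
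alternately their first and their second coordinate.

\begin{lem}\label{lem:chain}
Only finitely many limit points are chained to a given one. Consider a closed
chain whose coordinates avoid a certain finite set. Then the alternating sum of
the values $\xi^a\eta^b$, restricted to the terms where $\ell$ is largest, is
zero.
\end{lem}
\begin{proof}
By the Newton--Puiseux theorem, a limit point is the leading term of a
$\K$-point of the kernel curve, and a chain can be lifted step by step from any
lift of its origin. The value of $I$ is constant along a lifted chain, so only
finitely many points can be reached. If we lift a closed chain repeatedly, some
multiple of it therefore lifts to a closed chain. Away from the poles of $f$ and
$g$, the alternating sum of $H=f+g$ along this lift vanishes. Take its
coefficient of highest degree.
\end{proof}

For a peak $P$, the positive solutions $(\xi,\eta)$ of $S_P=1$ form an open arc
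$C_P$. Suppose that $P$ is joined vertically to $P'$. Then $\xi$ maps $C_P$ and
$C_{P'}$ bijectively onto the same interval. This interval is $(0,\infty)$ for
the pair $\pN,\pS$, and it is given by $w_{i,0}\xi^i<1$ for a side with label
$(i,0)$. We use $\xi$ to identify the two arcs. If $P$ has no vertical
neighbour, the ordinates of its two labels have opposite signs. Then $\xi$ is
two-to-one on $C_P$, except at one point, and defines an orientation reversing
involution. The same holds horizontally with $\eta$.

Fix a component $\cC$ of the graph of peaks. If it is a path, all its arcs are
identified with a single one, and each end provides an involution. Let $H_P$ be
the function $\xi^a\eta^b$ on $C_P$.

\begin{lem}\label{lem:inv}
If $\cC$ is a path $P_1,\dots,P_n$, then its two ends provide the same
involution $z\mapsto z'$, and
\begin{equation}\label{eq:sum}
\sum_{\ell(P_i)\text{ maximal}}(-1)^i\bigl(H_{P_i}(z)-H_{P_i}(z')\bigr)=0.
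\end{equation}
If $\ell$ reaches its maximum on $\cC$ at a single peak, then $\cC$ is a path
and this peak is not an end.
\end{lem}
\begin{proof}
The product of the two involutions is an increasing homeomorphism of an
interval. Its orbits are finite by Lemma~\ref{lem:chain}, so it is the identity.
Going along the path with $z$ and back with $z'$ is then a closed chain. This
gives \eqref{eq:sum} for generic $z$, and for all $z$ by continuity.

At an end $P$, the points $z\neq z'$ share exactly one coordinate, so
$H_P(z)\ne H_P(z')$. If $\cC$ is a cycle, turning around it enough times gives a
closed chain of positive points. All its visits to a given peak carry the same
sign. The last claim follows.
\end{proof}

We now record three facts that will be used repeatedly. From here on we rescale
the model whenever convenient.

\smallskip
\noindent(F1) \emph{Suppose that $\SE$ is an end, attached by a vertical edge.}
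Its labels are $(p,0)$ and a step with two negative coordinates, that is
$(-1,-1)$. With $w_{p,0}=1$ we have $S_\SE=X^p+w_{-1,-1}/(XY)$. The involution
preserves $\xi(1-\xi^p)$, and hence $Z(1-Z)^p$ for $Z=\xi^p$.

\smallskip
\noindent(F2) \emph{Suppose that $\NW$ is an end, attached by a vertical edge.}
One label is $(-1,0)$, and we give it weight $1$. By Lemma~\ref{lem:peaks}(c)
the other side contains $\pN$, so its label is $(i,q)$, with $i>0$. We use
$z=1/\xi\in(0,1)$ as a parameter. If $q=1$, the involution preserves $z^i(1-z)$.
If $q\ge2$, then $i=1$ by Lemma~\ref{lem:square}, and
\[S_\NW=1/X+w_1Y^{q/2}+w_2XY^q,\]
where $w_1=0$ if $q$ is odd. With $\beta=w_1/\sqrt{w_2}$ we get $zz'=w_2\eta^q$
and $z+z'+\beta\sqrt{zz'}=1$. Hence, as $z\to0$,
\begin{equation}\label{eq:beta}
1-z'\sim\beta\sqrt z\quad\text{if }\beta>0,\qquad 1-z'=z\quad\text{if }\beta=0.
\end{equation}

\smallskip
\noindent(F3) Put $[\tau]_\mu=1+\tau+\dots+\tau^\mu$. Every $Z\in(0,1)$ equals
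$1/[\tau]_\mu$ for a unique $\tau>0$. The nontrivial involution of $(0,1)$
preserving $Z(1-Z)^\mu$ is $\tau\mapsto1/\tau$, that is, $Z'=\tau^\mu Z$.

\subsection{Proof of Theorem~\ref{thm:dec}}

We go through the possible components $\cC$.

\medskip
\noindent\textbf{Case 1: $\NE\in\cC$.}
The form $\ell$ is maximal only at $\NE$, so $\cC$ is a path and $\NE$ has two
neighbours. By Lemma~\ref{lem:peaks}(a), this path is $\NW,\NE,\SE$ or
$\pS,\pN,\NE,\pE,\pW$. The labels at $\NE$ are $(p,0)$ and $(0,q)$, and we give
them weight $1$. On $C_\NE$, put $Z_1=\xi^p$ and $Z_2=\eta^q$. We claim that the
involution preserves
\[Z_1(1-Z_1)^\mu\quad\text{and}\quad Z_2(1-Z_2)^\nu,\qquad
\text{where }\{\mu,\nu\}=\{p,q\}.\]
For the first path this is (F1) and its mirror image. For the second,
$B_p=1+c/Y$ and $A_q=1+c'/X$. As $\pW$ is an end, the exponents of $B_{-1}$ then
range from $-1$ to $q$. By Lemmas~\ref{lem:poles} and~\ref{lem:peaks}(b),
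$B_{-1}$ is proportional to $(Y+c)^{q+1}/Y$. On $C_\pE$ we have
$Z_1=\eta/(\eta+c)$, so $1/B_{-1}(\eta)$ is proportional to $Z_1(1-Z_1)^q$. The
claim follows by symmetry.

Write $1/Z_1=[e^\theta]_\mu$. By (F3) and \eqref{eq:sum},
\[1/Z_2=[e^{-\kappa\theta}]_\nu,\qquad\text{with }\kappa=a\mu q/(b\nu p).\]
The polynomial $S_\NE$ is monic in each variable. So, when $S_\NE(\xi,\eta)=1$
is continued to complex $\theta$, the functions $\xi$ and $\eta$ become infinite
together. Thus $[e^\theta]_\mu$ and $[e^{-\kappa\theta}]_\nu$ have the same
zeros, which means that
\[\tfrac1{\mu+1}\Z\setminus\Z=\tfrac1\kappa\bigl(\tfrac1{\nu+1}\Z\setminus\Z\bigr).\]
This forces $\kappa=1$ and $\mu=\nu$. Hence $p=q$ and $\eta=e^\theta\xi$, so
that $S_\NE=\sum_{i=0}^pX^iY^{p-i}$.

Since there is a large step, $p\ge2$. For a small generic $\varepsilon$, take
distinct roots $z_0,z_1,z_2$ of $Z-Z^{p+1}=\varepsilon$, with $z_1$ close to $0$
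and $z_2$ close to $1$. Then $(z_0,z_1)$ and $(z_0,z_2)$ define limit points at
$\NE$ with the same value of $\eta(1-\eta^p)$. They therefore belong to a closed
chain running to the end $\NW$ or $\pS$ and back. Lemma~\ref{lem:chain} gives
$z_1^b=z_2^b$, which is false. So Case~1 does not occur.

\medskip
\noindent\textbf{Case 2: $\NE\notin\cC$ and $\pN,\pE\in\cC$.}
We apply Lemma~\ref{lem:square} with $u$ slightly less than $u_+$. The upper
side ends at $\pE$, so its label has abscissa $p$. If $\SE$ is not a peak, the
same is true of the lower side. If $\SE$ is a peak, the lower side is the
horizontal segment from $\pS$ to $\SE$, and $S_\SE=w_{0,-1}/Y+w_{p,0}X^p$. In
both cases $i=i'=p$, so $p=1$. Symmetrically $q=1$. So Case~2 does not occur.

\medskip
If $\NE\notin\cC$ and $\cC$ contains exactly one of $\pN,\pE$, we may assume
that it is $\pE$. Then $\pW\in\cC$ and $\pS\notin\cC$. By
Lemmas~\ref{lem:poles} and~\ref{lem:peaks}(b), $B_{-1}$ and $B_p$ have the same
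nonzero roots. Let $(p,j)$ be the label of the upper side at $\pE$. Then
$j\ge1$, and $\min(p,j)=1$ by Lemma~\ref{lem:square}. This situation gives the
next two cases.

\medskip
\noindent\textbf{Case 3: $\pE\in\cC$ and $\NE,\pN,\NW\notin\cC$.}
The form $\ell$ is maximal only at $\pE$, so $\cC$ is the path $\pW,\pE,\SE$.
The side from $\pW$ to $\SE$ has label $(-1,-1)$, so $A_{-1}$ is a monomial. The
exponents of $B_{-1}$ range from $-1$ to some $d\ge1$. We normalize $B_p(0)=1$,
and let $e$ be the valuation of $B_p-1$. On $C_\pE$, the facts (F1), (F3) and
\eqref{eq:sum} give
\begin{equation}\label{eq:case3}
B_{-1}(\eta)=B_{-1}(\eta'),\qquad B_p(\eta)=[\tau]_p,\qquad
B_p(\eta')=[1/\tau]_p,\qquad \tau^a=(\eta/\eta')^b.
\end{equation}
Letting $\eta\to\infty$ gives $aj/p=b(d+1)$, and letting $\eta\to0$ gives
$ae=b(d+1)/d$. So $j=ped$, and therefore $p=1$. Now
$(B_1(\eta)-1)(B_1(\eta')-1)=1$ on an arc of the curve
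\[\eta\eta'\,\frac{B_{-1}(\eta)-B_{-1}(\eta')}{\eta-\eta'}=0.\]
Suppose that $d\ge2$. The Newton polygon of this curve is the triangle with
vertices $(0,0)$, $(d,1)$, $(1,d)$. It has a primitive side, so the curve is
irreducible. But the curve has a branch where $\eta$ and $\eta'$ both tend to
infinity, a contradiction.

Hence $d=1$, and we rescale $Y$ so that $\eta\eta'=1$. By \eqref{eq:case3},
$B_1=1+Y^j$ with $j=2b/a$. Its roots are those of $B_{-1}$. So either $j=1$ and
$B_{-1}=w(1+Y)^2/Y$, or $j=2$ and $B_{-1}=w(1+Y^2)/Y$.

It remains to bound the degree $n$ of the polynomial $B_0$. By
Lemmas~\ref{lem:poles} and~\ref{lem:peaks}(b), $I$ is a Laurent polynomial in
$X$, with poles of orders $e_0,e_\infty>0$ at $0$ and $\infty$. It takes equal
values at the two roots of $S(X,y)=s$. When $y$ is at a small distance
$\varepsilon$ from a root of $B_1$, these two roots have orders
$\varepsilon^{3-j}$ and $\varepsilon^{-1}$. Thus $e_\infty=(3-j)e_0$. If
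$n\ge2$, they have orders $y^{1-n}$ and $y^{n-j}$ as $y\to\infty$. Then
$n-1=(n-j)(3-j)$, which fails for both values of $j$.

So $B_0=\lambda Y$ with $\lambda\ge0$. The presence of a large step forces
$j=2$, and then $a=b$. After rescaling, this is the mirror image of
$\cG_\lambda$.

\medskip
\noindent\textbf{Case 4: $\pE,\NW\in\cC$ and $\NE,\pN\notin\cC$.}
Now $\cC$ is the path $\NW,\pW,\pE$, possibly followed by $\SE$, and (F2)
applies. We rescale so that $B_{-1}=1+1/Y$ and $B_p$ is monic. On $C_\pW$ and
$C_\pE$ we have $\eta=z/(1-z)$. There are two possibilities; in both we let $z$
tend to $0$.
\begin{itemize}
\item If $\SE\in\cC$, then $B_p=(1+Y)^j$, and $\xi^p=(1-z)^j$ on $C_\pE$. By
(F1), $(1-z')^j\sim(jz)^p$.
\item If $\SE\notin\cC$, then $p=1$ as in Case~2, and $B_1=(1+Y)^{j+1}/Y$. The
involution preserves $\xi=z(1-z)^j$ on $C_\pE$, so $(1-z')^j\sim z$.
\end{itemize}

Suppose first that $q\ge2$. Comparing with \eqref{eq:beta} gives
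$j\in\{p,2p\}$, so $p=1$. Since $(1,q)$ is a step, $j=q=2$ and $\beta>0$. Thus
$\NW=(-1,1)$ and $\pE=(1,0)$, and Lemma~\ref{lem:inv} gives $b\le2a$. If $b<2a$,
then $\SE\in\cC$ and the involution preserves $H_\pE=z^b(1-z)^{2a-b}$. This gives
$z^b\sim(2z)^{a-b/2}$, which is impossible. If $b=2a$, then $H_\NW=cz'^a$ for a
constant $c$, and $H_\pE=z^n$ with $n=2a$ or $n=3a$. Equation \eqref{eq:sum}
reads $z^n-z'^n=c(z^a-z'^a)$. The constant terms give $c=1$. The terms in
$\sqrt z$ then give $n=a$, again a contradiction.

Therefore $q=j=1$. Since there is a large step, $p\ge2$ and $\SE\in\cC$. As in
Case~3, $A_{-1}$ is a monomial. By Lemmas~\ref{lem:poles}
and~\ref{lem:peaks}(b), $A_1$ has no nonzero root and $S(X,-1)$ is constant.
Hence the model is $\cH_p$.

Here $\NW=(-1,p+1)$, so Lemma~\ref{lem:inv} gives $a\ge pb$. We have
$1-z'\sim z^p$ and $H_\pE=z^b(1-z)^{a/p-b}$. If $a>pb$, the involution preserves
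$H_\pE$. Then $z^b\sim z^{a-pb}$, that is, $a=(p+1)b$. If $a=pb$, then
$H_\NW=(1-z)^b$, and \eqref{eq:sum} gives
\[z^b+(1-z)^b=z'^b+(1-z')^b=1+O(z^2).\]
This forces $b=1$.

\medskip
\noindent\textbf{Case 5: $\NE,\pN,\pE\notin\cC$.}
By Lemma~\ref{lem:inv}, $\cC$ is the path $\NW,\SW,\SE$, and
$\ell(\NW)=\ell(\SE)$. We rescale so that $A_{-1}=B_{-1}=1$. Fact (F2) applies
at $\NW$ with the parameter $z$. Since $S_\SW=1/X+1/Y$, its mirror image applies
at $\SE$ with the parameter $1-z$.

By symmetry, assume that $q\ge2$. Apply the mirror image of
Lemma~\ref{lem:square} just below the ordinate $v_+$. The relevant ordinates of
steps are $q$ on the right side and, on the left side, $q/2$ if $w_1>0$ and $q$
otherwise. So $q=2$, $w_1>0$ and $1-z'\sim\beta\sqrt z$. If $p\ge2$, the same
argument at $\SE$ gives $z\asymp\sqrt{1-z'}$, which is absurd.

So $p=1$, and $B_1$ is a monomial by Lemma~\ref{lem:poles}. Thus
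\[S=1/X+1/Y+w_1Y+w_2XY^2.\]
The involution at $\SE$ preserves $z(1-z)^2$, whence $\beta=1$. A rescaling now
makes $w_1=w_2=1$. Finally, $\ell(\NW)=\ell(\SE)$ means that $b=2a$. This is the
mirror image of $\cF$, and Theorem~\ref{thm:dec} is proved. \qed

\section{Large backward steps}\label{sec:back}

We now prove Theorem~\ref{thm:back}. Write $m=m_y\ge2$, and assume for a
contradiction that $Q$ is algebraic. The monodromy is then finite, so it
preserves a Hermitian product. We show that this is incompatible with
Lemma~\ref{lem:h}.

We may assume that the ordinates of the steps have greatest common divisor $1$.
This is automatic in cases (i) and (iii). In case (ii), if the divisor is $d$,
we factor a power of $Y$ out of $Q$ and replace $Y^d$ by $Y$. The hypotheses are
preserved.

\subsection{Two Galois automorphisms}

For $x_-<x<x_+$, let $y_1<y_0$ be the positive roots of $S(x,Y)=s$. By
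Rouch\'e's theorem, there are $m$ \emph{small} roots $y_1,\dots,y_m$, of modulus
at most $y_1$. The $q$ other roots, called \emph{large}, have modulus at least
$y_0$. By the equality case of the triangle inequality, no further root has
modulus $y_1$ or $y_0$. This remains true at $x=x_\pm$, where $y_0$ and $y_1$
merge at a square root branch point.

For a root $y$, put
\[W(y)=\cU(x,y,1/s),\qquad W'(y)=H_0(x,y)-\cV(x,y,1/s),\]
the latter when $|y|<y_+$. Choose a generic base point $(x,s)$ such that
$(x,y_0)$ is on the north-east arc. By Lemma~\ref{lem:h}, $W$ and $W'$ agree at
the small roots, while $W'(y_0)-W(y_0)=h\ne0$. All these germs of functions of
$(x,s)$ lie in a finite Galois extension $L$ of $\C(x,s)$. Loops act on $L$ by
analytic continuation. Paths are always slightly deformed to avoid the branch
locus.

Let $\Delta(Y)=\prod_{i=0}^m(Y-y_i)$, and set
\[\phi_i=\frac{y_i^mW(y_i)}{\Delta'(y_i)}\quad(0\le i\le m),\qquad
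\phi_0'=\frac{y_0^mW'(y_0)}{\Delta'(y_0)}.\]
Then $\phi_0'\ne\phi_0$. Since $Y^m\cU$ is a polynomial of degree less than $m$
in $Y$, Lagrange interpolation gives
\begin{equation}\label{eq:phi}
\phi_0+\phi_1+\dots+\phi_m=0.
\end{equation}

At fixed $s$, move $x$ along the real axis to $x_\pm$, turn once around this
point, and come back. This defines automorphisms $\sigma_\pm$ of $L$. Both
exchange $y_0$ and $y_1$, and permute $y_2,\dots,y_m$. Along the loop
$\sigma_-$, the $U_j$ are holomorphic. Along $\sigma_+$, the roots
$y_0,\dots,y_m$ stay in the disc $|y|<y_+$, where the $V_i$ are holomorphic.
Hence both automorphisms permute $\phi_2,\dots,\phi_m$, and
\[\sigma_-\phi_0=\phi_1,\qquad\sigma_+\phi_1=\phi_0'.\]

\begin{lem}\label{lem:key}
No automorphism of $L$ over $\C(x,s)$ fixes $\phi_0$ and $\phi_0'$ while
permuting $\phi_1,\dots,\phi_m$ according to a permutation of the indices whose
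cycles all have the same length $r\ge2$.
\end{lem}
\begin{proof}
The conjugates of these elements span a finite-dimensional complex vector space.
Endow it with a Galois invariant Hermitian product. For $1\le i\le m$, put
$c_i=\langle\phi_0,\phi_i\rangle$ and $c_i'=\langle\phi_0',\phi_i\rangle$.
Applying $\sigma_+\sigma_-$ shows that $\|\phi_0'\|=\|\phi_0\|$, and that the
lists $(c_2,\dots,c_m)$ and $(c_2',\dots,c_m')$ agree up to order.

Suppose that the automorphism exists. In each of the full lists
$(c_1,\dots,c_m)$ and $(c_1',\dots,c_m')$, every value then has a multiplicity
divisible by $r$. This forces $c_1=c_1'$. Summing over $i$ and using
\eqref{eq:phi}, we get $\langle\phi_0',\phi_0\rangle=\|\phi_0\|^2$. Hence
$\phi_0'=\phi_0$, a contradiction.
\end{proof}

\subsection{Proof of case (ii)}

Here $A_q$ has positive degree. Take $\xi$ so large that $A_q'(\xi)>0$ and
$A_q(\xi)>A_q(1)$. At $x=\xi$, as $s\to\infty$, the small roots are asymptotic
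to the $m$ values of $(A_{-m}(\xi)/s)^{1/m}$. The large roots are asymptotic to
the $q$ values of $(s/A_q(\xi))^{1/q}$. On the other hand,
$y_+\ge(1+o(1))(s/A_q(1))^{1/q}$.

For large $s$ we may thus take $(\xi,s)$ as base point, and all roots stay in
$|y|<y_+$ when $s$ describes a full circle. Let $\delta$ be the corresponding
automorphism. It permutes the small roots cyclically and the large roots
cyclically. It permutes the $W(y)$ and the $W'(y)$ accordingly. If $m\nmid q$,
then $\delta^q$ contradicts Lemma~\ref{lem:key}, with $r=m/\gcd(m,q)$.

\subsection{Proof of case (i)}

Now $p=q=1$. If $(1,1)\in\cS$, case (ii) applies. Otherwise (H1) shows that
$(0,1)$ or $(1,0)$ is a step. Fix a large $\xi$, and then a large $s$. From the
base point, move $(x,y_0)$ along the upper half of the oval until $x=\xi$. Let
$s$ describe a full circle, and come back. This loop fixes $y_0$ and the $U_j$,
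and permutes the small roots cyclically. To contradict Lemma~\ref{lem:key}, it
suffices to show that it fixes $h$.

Define
\[h_1(x)=\sum_{Y:\,S(x,Y)=s}\frac{H_0-\cV}{\partial_YS}(x,Y),\qquad
h_2(y)=\sum_{X:\,S(X,y)=s}\frac{H_0-\cU}{\partial_XS}(X,y).\]
These are sums of residues. They are holomorphic, also in $s$, as long as all
roots satisfy $|Y|<y_+$, respectively $|X|<x_+$. The analogous sums of
$\cU/\partial_YS$ and of $\cV/\partial_XS$ vanish by the residue theorem. By
Lemma~\ref{lem:h}(a), $h$ vanishes at all roots except the unique large one. So,
on the north-east arc,
\begin{equation}\label{eq:h12}
h=\partial_XS\cdot h_2(y)=\partial_YS\cdot h_1(x).
\end{equation}
The first expression continues $h$ across the top of the oval. Let $y_0$ now
denote the large root at $x=\xi$; it is meromorphic at $s=\infty$, with
$y_0\sim s/A_1(\xi)$. We must show that the continuation of $h_2$ from $y_+$
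down to $y_0$ is single-valued near $s=\infty$. Let $x'$ be the larger positive
root of $S(X,y_0)=s$.

We use two remarks. First, if $y\,\partial_YS\ge s/2$ at a point $(x,y)$ of the
oval, then $x\le(1-\varepsilon)x_+$, with $\varepsilon>0$ independent of $s$.
This follows from Taylor's formula in logarithmic coordinates, and the mirror
statement holds too. Second, the modulus of a Puiseux series in $1/s$ is
asymptotically independent of the argument of $s$.

Suppose that $(0,1)\in\cS$. As $\xi$ is large, $w_{0,1}y_0/s$ is close to $1$.
So $y\,\partial_YS\ge s/2$ at $(x',y_0)$. This point thus lies on the upper half
of the oval, and $x'\le(1-\varepsilon)x_+$. All roots of $S(X,y_0)=s$ have
modulus at most $x'$. Hence the sum defining $h_2(y_0)$ is valid on the whole
circle described by $s$, and it is single-valued.

Suppose that $(0,1)\notin\cS$. Then $S(sZ,y_0)/s$ tends to $w_{1,0}Z$. So $x'$
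is meromorphic at $s=\infty$, with $w_{1,0}x'\sim s$. At both points of the oval
with abscissa $x'$ we therefore have $x\,\partial_XS\ge s/2$. As above, the sum
defining $h_1$ is valid on $[x',x_+]$, and $h_1(x')$ is single-valued. By
\eqref{eq:h12}, the continuation of $h_2$ is
\[h_2(y_0)=h_1(x')\,\frac{\partial_YS}{\partial_XS}(x',y_0),\]
which is single-valued as well.

\subsection{Proof of case (iii)}

By case (ii), we may assume that $m$ divides $q$. We keep the base point
$(\xi,s)$ and the automorphism $\delta$ of that case. Since $(p,q)\in\cS$, the
ratios $A_j/A_q$ are bounded for $x\ge1$. So all roots are
$O(1+(s/x^p)^{1/q})$. For large $\xi$ and $s$, they stay in $|y|<y_+$ when
$\xi\le x\le x_+$. Hence $\langle\sigma_+,\delta\rangle$ permutes the $W'(y)$ as
it permutes the roots, and $\langle\sigma_-,\delta\rangle$ does the same for the
$W(y)$.

By analyticity, the hypothesis on multiple roots holds for all $c>0$ outside a
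discrete set. As $s$ is generic, both $\sigma_\pm$ act on the roots as the
transposition of $y_0$ and $y_1$. Split the roots into the $m$ \emph{blocks}
\[\{\delta^iy_1\}\cup\{\delta^jy_0: j\equiv i\bmod m\}.\]
Each block contains exactly one small root. The group
$G=\langle\sigma_+,\sigma_-,\delta\rangle$ permutes the blocks. Each of the two
groups $\langle\sigma_\pm,\delta\rangle$ induces every permutation that maps
each block to itself.

Let $y_*$ be a large root in the block of $y_2$. The cross-ratio
\[\chi=\frac{(y_1-y_2)(y_0-y_*)}{(y_0-y_2)(y_1-y_*)}\]
is nonzero and tends to $0$ as $s\to\infty$, so it is not constant. On a variety
with function field $L$, we can therefore pick a point $\omega$ where $\chi$ is
real and negative. We can also require that the roots be distinct and nonzero at
$\omega$, that $h(\omega)\ne0$, and that the roots, the $W(y)$, the $W'(y)$ and
their conjugates be regular there. Consider the $G$-invariant nonnegative form
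\[\langle F,F'\rangle=\sum_{\sigma\in G}(\sigma F)(\omega)\,
\overline{(\sigma F')(\omega)}.\]

For $T\in\C[Y]$ of degree less than $q$, put
$v_y=T(y)y^mW(y)/\prod_{\tilde y\ne y}(y-\tilde y)$, where $y$ and $\tilde y$
run over all the roots. Define $v_y'$ likewise with $W'$. Lagrange interpolation
gives $\sum v_y=0$. If $y,\tilde y$ are equal or lie in different blocks, both
groups $\langle\sigma_\pm,\delta\rangle$ can send them to the same pair of small
roots. In that case
$\langle v'_y,v'_{\tilde y}\rangle=\langle v_y,v_{\tilde y}\rangle$. Subtracting
$\|\sum v_y\|^2=0$, we obtain
\begin{equation}\label{eq:pos}
\Bigl\|\sum_yv_y'\Bigr\|^2=\sum_{y\ne\tilde y\text{ in one block}}
d_{y,\tilde y}\,T(y(\omega))\,\overline{T(\tilde y(\omega))},
\end{equation}
for a Hermitian matrix $(d_{y,\tilde y})$ that does not depend on $T$.

From now on, evaluate the roots at $\omega$. Choose $T$ whose zeros are the
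$q-1$ large roots other than $y_0$. The right-hand side of \eqref{eq:pos}
reduces to $2\operatorname{Re}\bigl(d_{y_1,y_0}T(y_1)\overline{T(y_0)}\bigr)$.
The left-hand side is at least $|(v'_{y_0}-v_{y_0})(\omega)|^2>0$. Now replace
the zero $y_*$ of $T$ by $y_2$. The right-hand side keeps the same form, but
$T(y_1)/T(y_0)$ is multiplied by $\chi<0$. So it becomes negative, which is
absurd. This completes the proof of Theorem~\ref{thm:back}. \qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For small backward steps, combine Theorem~\ref{thm:crit},
Proposition~\ref{prop:ex} and Theorem~\ref{thm:dec}. A model with small forward
steps and a large step has $m_x\ge2$ or $m_y\ge2$. Its series is transcendental
by Theorem~\ref{thm:back}(i) or its mirror image.
\end{proof}

\end{document}
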